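# Temperature-frequency crossover function for interacting electrons near the metal-insulator transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conductivity of amorphous niobium-silicon near its metal-insulator transition scales with $x=\hbar\omega/k_BT$, but the form of the scaling function has so far been guessed. We calculate it for electrons with Coulomb interactions, to leading order in $\epsilon=d-2$. With magnetic scattering it is given by Barnes $G$-functions and has no adjustable parameter. The crossover lies at $x=(\pi/2)e^{1/2-\gamma_E}=1.454$, and the same number converts frequency into temperature on both sides of the transition. We also obtain the function in closed form in the three-dimensional metal, where the crossover lies at $x=1.761$. Both functions obey a sum rule that the interpolation formulas in use violate.

---

At a quantum-critical point, temperature and frequency should enter the response on an equal footing [1,2]. Lee, Carini, Baxter, and Grüner tested this at the metal-insulator transition of amorphous Nb-Si [3]. They found $\sigma\propto T^{1/2}$ at low frequency, ${\rm Re}\,\sigma\propto\omega^{1/2}$ at high frequency, and a collapse onto one curve with a sharp knee near $\hbar\omega\simeq k_BT$. Later measurements showed a one-to-one correspondence between frequency and temperature on both sides of the transition [4]. The sigma model of interacting electrons has supplied critical exponents near two dimensions [5–8] but, to our knowledge, not this curve. The closest result is the Altshuler-Aronov correction for a weakly disordered metal, known as an integral over momentum and energy and explicitly in its dc and zero-temperature limits [9,10]. Data are instead described by interpolations: the trial form $(1-ibx)^{1/2}$ of Ref. [3], or the replacement $\omega\to[\omega^2+(\pi k_BT/\hbar)^2]^{1/2}$ of Ref. [11].

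Scaling fixes only the limits of the curve. With $p=(d-2)/z$, where $z$ is the dynamical exponent, the complex critical conductivity is

$$\sigma(\omega,T)=CT^{p}\,\Sigma(x),\qquad \Sigma(0)=1,\qquad \Sigma(x\to\infty)\simeq(-ibx)^{p}. \tag{1}$$

We locate the crossover at the point where the two asymptotes of ${\rm Re}\,\Sigma$ meet, $x_\times=b^{-1}[\cos(\pi p/2)]^{-1/p}$. Both $x_\times$ and $\Sigma$ are universal.

We report a calculation of $\Sigma$ at the interacting fixed point. For Coulomb interactions and magnetic impurities the result is

$$\Sigma(x)=1+\frac{\epsilon}{2}\left[1+\gamma_E+\frac{1}{n^2}\ln\frac{G(1+2n)}{G(1+n)^2}\right],\qquad n=-\frac{ix}{2\pi}, \tag{2}$$

where $G$ is the Barnes function and $\gamma_E$ is Euler's constant. Corrections are of order $\epsilon^2$, up to logarithms. We also treat a strong magnetic field and, less accurately, spin-orbit scattering. The calculation is controlled at the critical point for small $\epsilon$, and in $d=3$ on the metallic side. For the three-dimensional critical point itself it provides estimates only.

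We start from Finkel'stein's renormalizable sigma model [5–8] and set $\hbar=k_B=1$. Its parameters are the conductivity, a renormalized diffusion constant $D$, and an amplitude $\gamma_j$ for each massless particle-hole channel. The Coulomb interaction fixes the singlet amplitude at $-1$. Magnetic impurities gap the cooperons and all other channels. A strong magnetic field gaps the cooperons but leaves one triplet channel, whose amplitude flows to $+1$ [5,6]. With $a_j=1+\gamma_j$ and $\omega_m=2\pi Tm$, the one-loop conductivity in both classes is [Ref. 10, Eq. (18b), in our units]

$$\delta\sigma(i\omega_n)=\frac{4e^2}{\pi d}\frac{2\pi T}{\omega_n}\sum_{m\ge1}\min(\omega_m,\omega_n)\sum_j\int\!\frac{d^dq}{(2\pi)^d}\frac{\gamma_jD^2q^2}{(Dq^2+\omega_m)(Dq^2+a_j\omega_m)(Dq^2+\omega_m+\omega_n)}. \tag{3}$$

The sum and the momentum integral can both be done at arbitrary $\omega_n/T$. First use

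$$\frac{\gamma Dq^2}{(Dq^2+\omega_m)(Dq^2+a\omega_m)}=\frac{a}{Dq^2+a\omega_m}-\frac{1}{Dq^2+\omega_m}.$$

Write the two remaining denominators as exponential integrals over times $\tau_1$ and $\tau_2$. The momentum integral gives $[4\pi D(\tau_1+\tau_2)]^{-d/2}$. Substituting $\tau_1=(1-w)\tau/a$ and $\tau_2=w\tau$, with Jacobian $\tau/a$, we find

$$\int\!\frac{d^dq}{(2\pi)^d}\frac{a}{(Dq^2+a\omega_m)(Dq^2+\omega_m+\omega_n)}=\int_0^\infty\!\frac{\tau\,d\tau\,e^{-\omega_m\tau}}{(4\pi D\tau)^{d/2}}\int_0^1\!dw\left(\frac{a}{1+\gamma w}\right)^{d/2}e^{-\omega_nw\tau}.$$

The second partial fraction is the case $a=1$, $\gamma=0$. The frequency sum is now geometric:

$$\frac{2\pi T}{\omega_n}\sum_{m\ge1}\min(\omega_m,\omega_n)e^{-\omega_m\tau}=\frac{(\pi T)^2\,\tau}{\sinh^2\pi T\tau}\int_0^1dw'\,e^{-\omega_nw'\tau}.$$

The result is analytic for ${\rm Re}\,\omega_n>0$ and grows at most as a power, so the retarded response follows from $\omega_n\to-i\omega$. With $s=\epsilon/2$ and $K=4e^2/[\pi d(4\pi)^{d/2}D^s]$,

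$$\delta\sigma(\omega,T)=-K\int_0^\infty\frac{d\tau}{\tau^{1+s}}\left(\frac{\pi T\tau}{\sinh\pi T\tau}\right)^2\int_0^1\!dw\,\rho(w)\int_0^1\!dw'\,e^{i\omega(w+w')\tau}, \tag{4}$$

$$\rho(w)=\sum_j\left[1-\left(\frac{1+\gamma_j}{1+\gamma_jw}\right)^{d/2}\right]. \tag{5}$$

The thermal factor in Eq. (4) is familiar from real-time treatments of nonlinear transport [12]. The useful feature here is that all dependence on the interactions resides in the weight $\rho$, which is simply 1 for the Coulomb singlet.

Let $R=\int_0^1\rho\,dw$, and let $\langle\cdots\rangle$ denote the average over $v=w+w'$ with measure $\rho(w)\,dw\,dw'/R$. For $0<s<1$, the short-time divergence of Eq. (4) is independent of $\omega$ and $T$. Absorbing it into a constant $\sigma_0$ gives

$$\sigma(\omega,T)=\sigma_0+KR\,(2\pi T)^s\,\langle F_s(nv)\rangle, \tag{6}$$

$$F_s(n)=\int_0^\infty\frac{du}{u^{1+s}}\left[1-\theta(u)e^{-nu}\right]=-\Gamma(2-s)\left[\zeta(1-s,1+n)-n\,\zeta(2-s,1+n)\right]. \tag{7}$$

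Here $n=-ix/2\pi$, $\theta(u)=[(u/2)/\sinh(u/2)]^2$, and $\zeta$ is the Hurwitz function. To obtain the last form, insert $\theta=u^2\sum_{k\ge1}ke^{-ku}$ and integrate termwise for $s<0$. The subtracted 1 implements the continuation to $s>0$. As $s\to0$,

$$F_s(n)=\frac1s-1+\phi(n)+O(s),\qquad \phi(n)=\gamma_E+\psi(1+n)+n\psi'(1+n), \tag{8}$$

where $\psi$ is the digamma function. Note that $\phi(0)=0$ and that $\phi(n)\to\ln n+1+\gamma_E$ for large $n$.

We now pass to the critical point. Absorb the pole into a running conductivity $\sigma_\mu=\sigma_0+KR(D\mu^2)^s/s$ at wave number $\mu$, and define the dimensionless resistance $t=e^2\mu^\epsilon/\pi^2\sigma_\mu$. Since $K\to e^2/2\pi^2$ as $\epsilon\to0$, Eqs. (6) and (8) give

$$\sigma(\omega,T)=\sigma_\mu\left\{1+\frac{tR}{2}\left[\ln\frac{2\pi T}{D\mu^2}-1+\Phi(x)\right]+O(t^2,t\epsilon)\right\},\qquad \Phi(x)=\langle\phi(nv)\rangle. \tag{9}$$

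The tree-level conductivity does not involve $D$ or $\gamma_j$, so their renormalization enters Eq. (9) only at order $t^2$. Independence of $\mu$ reproduces the known flow $dt/d\ln\mu=\epsilon t-Rt^2$, whose critical fixed point is $tR=\epsilon$. Setting $t$ to this value and dividing by the dc conductivity yields

$$\Sigma(x)=1+\frac\epsilon2\,\Phi(x),\qquad x_\times=\frac1b=2\pi\exp\left[-1-\gamma_E-\langle\ln v\rangle\right] \tag{10}$$

at leading order. The second formula follows from $\Phi\to\ln(-ibx)$ and $p=\epsilon/2+O(\epsilon^2)$. When $\epsilon\ln x$ is not small, Eq. (1) requires the exponentiated form $\Sigma=e^{p\Phi}$.

The remainder in Eq. (9) is estimated by the usual loop counting. In the dc limit the two-loop interference term is cut off by a dephasing rate of order $tT\ln(1/t)$ [13], which multiplies the $t^2$ remainder by a logarithm. The relative error of $x_\times$ is therefore of order $\epsilon\ln(1/\epsilon)$.

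For magnetic impurities $\rho=1$, and the average over $v$ is a second difference:

$$\langle f''(nv)\rangle=\frac{f(2n)-2f(n)+f(0)}{n^2}. \tag{11}$$

The function $f(n)=\ln G(1+n)+(1+\gamma_E)n^2/2$ satisfies $f''=\phi$, which gives Eq. (2). For general $\rho$, the mean $\langle\ln v\rangle$ is the average of

$$L(w)=\int_0^1\ln(w+w')\,dw'=(1+w)\ln(1+w)-w\ln w-1 .$$

For $\rho=1$ this average is $2\ln2-\frac32$. In a strong field, Eq. (5) at $d=2$ gives $\rho=2w/(1+w)$, so that $R=2-2\ln2$ and $\int_0^1\rho\,(L+1)\,dw=\pi^2/6-1$. Hence

$$x_\times=\begin{cases}\dfrac\pi2\,e^{1/2-\gamma_E}=1.454,&\text{magnetic impurities},\\[2mm] 2\pi\exp\left[-\gamma_E-\dfrac{\pi^2/6-1}{2-2\ln2}\right]=1.233,&\text{strong field}.\end{cases} \tag{12}$$

Because $L$ increases from $-1$ to $2\ln2-1$, any non-negative weight gives $0.88<x_\times<3.53$. The crossover thus falls well below the first Matsubara frequency, $x=2\pi$, as observed in Ref. [3].

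Equation (9) also holds away from the fixed point. With magnetic impurities, $t$ is the only running dimensionless coupling, and $\Phi$ does not depend on it. Choose $D\mu^2\sim\max(\omega,T)$ and compare the ac and dc conductivities at the same $\mu$. This gives

$${\rm Re}\,\sigma(\omega,T)=\sigma(0,T_{\rm eff}),\qquad T_{\rm eff}=T\,e^{{\rm Re}\,\Phi(x)}\ \xrightarrow{\;T\to0\;}\ \frac{\hbar\omega}{1.454\,k_B}. \tag{13}$$

Since $d\ln\sigma/d\ln T\simeq t/2$, the relative error in $T_{\rm eff}$ is $O(t,\epsilon)$, up to logarithms. Equation (13) holds in the metal, in the critical region, and on the insulating side until $t$ has grown from $\epsilon$ to order one. It is a correspondence of the kind found in Ref. [4], with a calculated conversion factor that is independent of the distance from the transition.

The shape of the curve has three general properties. They hold for $\Phi$ and for the function $\langle F_s(nv)\rangle$ with $0<s<1$, whenever $\rho\ge0$.

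(i) *The real part increases strictly with $x>0$, and the imaginary part is negative.* From Eq. (7),

$$\frac{d}{dy}{\rm Re}\,F_s(-iy)=\int_0^\infty\!\frac{\theta(u)}{u^{s}}\sin yu\,du,\qquad {\rm Im}\,F_s(-iy)=-\int_0^\infty\!\frac{\theta(u)}{u^{1+s}}\sin yu\,du .$$

The same formulas hold for $\phi$ with $s=0$. In each integral the factor multiplying the sine decreases strictly to zero. Every positive half-period therefore outweighs the next negative one, and both integrals are positive. Averaging over $v$ preserves the signs.

(ii) *The function is analytic for ${\rm Im}\,x>-\pi$.* Since $\theta\sim u^2e^{-u}$, $F_s$ is analytic for ${\rm Re}\,n>-1$, and $v\le2$.

(iii) *The area between the real part and its high-frequency asymptote is zero.* Consider

$$H(n)=F_s(n)-\frac{\Gamma(1-s)}{s}n^s=\int_0^\infty\frac{du}{u^{1+s}}\,[1-\theta(u)]\,e^{-nu},$$

which becomes $\phi(n)-\ln n-1-\gamma_E$ at $s=0$. It is analytic for ${\rm Re}\,n>0$ and has at worst a logarithm at the origin. The asymptotic series of the Hurwitz function shows that it decays as $\Gamma(2-s)n^{s-2}/12$, faster than $1/n$. Its integral along the imaginary axis therefore vanishes, and $H(\bar n)=\overline{H(n)}$ gives $\int_0^\infty{\rm Re}\,H(-iy)\,dy=0$. The average over $v$ may be interchanged with this integral because $\langle1/v\rangle$ is finite. At the order considered,

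$$\int_0^\infty dx\;{\rm Re}\left[\Sigma(x)-(-ibx)^p\right]=0. \tag{14}$$

The curve starts above its asymptote, so it must cross to below it.

Three dimensions can be treated directly in the metal. There $t\to0$ as $\omega,T\to0$, and Eq. (6), with the renormalized $D$, gives the leading singularity. For magnetic impurities, $\sigma-\sigma_0=CT^{1/2}\Sigma_3(x)$. The function $Y(n)=\zeta(-\frac32,1+n)-n\,\zeta(-\frac12,1+n)$ satisfies $Y''\propto F_{1/2}$, so Eq. (11) gives

$$\Sigma_3(x)=\frac{4}{|\zeta(1/2)|}\,\frac{Y(2n)-2Y(n)+Y(0)}{n^2}. \tag{15}$$

As a check, $C=KF_{1/2}(0)\sqrt{2\pi}=0.0309\,e^2/\sqrt D$ is the Altshuler-Aronov dc coefficient [9]. At large $n$, $Y=\frac4{15}n^{5/2}-\frac1{12}n^{1/2}+O(n^{-3/2})$. Therefore

$$x_\times=\frac2b=4\pi\left[\frac{15\,|\zeta(1/2)|}{32\,(2\sqrt2-1)}\right]^2=1.761, \tag{16}$$

$${\rm Re}\,\Sigma_3=\left(\frac{x}{x_\times}\right)^{1/2}\left[1-\frac{1.98}{x^{2}}+\frac{3.66}{x^{5/2}}+O(x^{-4})\right]. \tag{17}$$

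For $|x|<\pi$ the Taylor series converges:

$$\Sigma_3=\frac{4}{|\zeta(1/2)|}\sum_{k\ge2}(2^k-2)\binom{1/2}{k}\zeta\!\left(k-\tfrac32\right)n^{k-2}=1-0.427\,ix+0.0509\,x^2+\cdots. \tag{18}$$

These results show why the trial function of Ref. [3] misses the knee. Give it the same two asymptotes as $\Sigma_3$, so that $b=1.135$. Its branch point is then at $x=-0.88i$, whereas that of $\Sigma_3$ is at $-i\pi$. Its curvature at low frequency is three times too large. At $x=x_\times$ it exceeds the asymptotes by 27%, while Eq. (18) gives 14%. At $x=2\pi$ it is still 7% above the power law, while Eq. (17) is 1% below. The calculated curve stays flat longer and joins the power law sooner.

Table I compares $\Sigma_3$ with the critical result $e^{p\Phi}$ extrapolated to $p=1/2$. As functions of $bx$, their first two Taylor coefficients agree to 2%. The frequency scale is less certain: $x_\times$ is 1.45 at strict leading order, 1.76 in the three-dimensional metal, and 2.9 in the exponentiated extrapolation. For the three-dimensional critical point, $x_\times$ should thus be trusted only to about a factor of two.

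The sample of Ref. [3] follows $\sigma_0+CT^{1/2}$ with $C=475\ (\Omega\,{\rm m\,K}^{1/2})^{-1}$. If Eq. (15) persists to so small a $\sigma_0$, it predicts ${\rm Re}\,\sigma-\sigma_0\approx2.5\times10^3\ (\Omega\,{\rm m})^{-1}$ at 1 THz and low temperature. We have not fitted the published data.

A scaling argument indicates that Eq. (14) is not limited to one loop. In the operator-product expansion of Ref. [14], an operator of dimension $\Delta$ gives a relative correction $x^{-\Delta/z}$, and the sum rule holds if $\Delta>d+z-2$. Assume that the leading operator is the one that tunes the transition, so that $\Delta=d+z-1/\nu$, with $\nu$ the correlation-length exponent. The condition becomes $\nu>1/2$, which in three dimensions follows from the bound $\nu\ge2/d$ for disordered systems [15]. For the Nb-Si values $z=2$ and $\nu=1$ [3,16], this operator and the energy density give corrections $x^{-2}$ and $x^{-5/2}$. These are the powers in Eq. (17). Both interpolation formulas [3,11] lie above their asymptotes at every $x$, so they violate Eq. (14) for any choice of scale.

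The one-loop dynamical exponent is $2+\epsilon/2$ with magnetic impurities, $2+\epsilon$ in a strong field, and $2$ with spin-orbit scattering [7]. In the last class one cooperon survives. It adds the antilocalization term $-\frac12\ln(\tau_\varphi^{-1}-i\omega)$, up to a constant, inside the bracket of Eq. (9) [17], and moves the fixed point to $t=2\epsilon$. The Cooper-channel interaction is of higher order [7]. To logarithmic accuracy the dephasing rate is $\tau_\varphi^{-1}=(\pi t/2)\,T\ln(1/t)$ [13], so

$$\Sigma\simeq1+\frac\epsilon2\left[2\Phi(x)-\ln(1-i\omega\tau_\varphi)\right],\qquad \frac{1}{T\tau_\varphi}\simeq\pi\epsilon\ln\frac1\epsilon, \tag{19}$$

with $\Phi$ the bracket in Eq. (2). For small $\epsilon$ this function has a peak at zero frequency, which property (i) forbids in the other two classes. No such peak is reported in Ref. [3]. Its absence does not settle the class of Nb-Si, because $T\tau_\varphi$ need not be large in three dimensions.

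In conclusion, we have calculated the temperature-frequency crossover function of the interacting metal-insulator transition to leading order in $d-2$. The calculation yields a crossover at $\hbar\omega$ close to $k_BT$, a sharp knee, a capacitive imaginary part, and a correspondence between frequency and temperature across the transition. The two-loop correction to $x_\times$ remains to be calculated. A measurement of the low-frequency phase angle, or of the small undershoot required by Eq. (14), would test the theory without adjustable parameters.

---

**TABLE I.** Crossover functions with $p=1/2$, expanded as $\Sigma=1-ic_1(bx)+c_2(bx)^2+\cdots$.

| Function | $b$ | $x_\times$ | $c_1$ | $c_2$ |
|---|---|---|---|---|
| Metal in $d=3$, Eq. (15) | 1.135 | 1.76 | 0.376 | 0.0395 |
| Critical point, $e^{\Phi/2}$ from Eq. (2) | 0.688 | 2.91 | 0.381 | 0.0402 |
| $(1-ibx)^{1/2}$, Ref. [3] | free | $2/b$ | 0.500 | 0.125 |
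| $(1+x^2/\pi^2)^{1/4}$, real part only, Ref. [11] | 0.637 | 3.14 | – | 0.0625 |

---

[1] S. L. Sondhi, S. M. Girvin, J. P. Carini, and D. Shahar, Rev. Mod. Phys. **69**, 315 (1997).

[2] K. Damle and S. Sachdev, Phys. Rev. B **56**, 8714 (1997).

[3] H.-L. Lee, J. P. Carini, D. V. Baxter, and G. Grüner, Phys. Rev. Lett. **80**, 4261 (1998).

[4] H.-L. Lee, J. P. Carini, D. V. Baxter, W. Henderson, and G. Grüner, Science **287**, 633 (2000).

[5] A. M. Finkel'stein, Sov. Phys. JETP **57**, 97 (1983); **59**, 212 (1984).

[6] C. Castellani, C. Di Castro, P. A. Lee, and M. Ma, Phys. Rev. B **30**, 527 (1984).

[7] D. Belitz and T. R. Kirkpatrick, Rev. Mod. Phys. **66**, 261 (1994); I. S. Burmistrov, arXiv:1901.10412.

[8] M. A. Baranov, I. S. Burmistrov, and A. M. M. Pruisken, Phys. Rev. B **66**, 075317 (2002).

[9] B. L. Altshuler and A. G. Aronov, in *Electron-Electron Interactions in Disordered Systems*, ed. A. L. Efros and M. Pollak (Elsevier, 1985).

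[10] I. S. Burmistrov, arXiv:2004.14596.

[11] P. Neilinger *et al.*, arXiv:1908.09907.

[12] R. Raimondi, P. Schwab, and C. Castellani, Phys. Rev. B **60**, 5818 (1999).

[13] B. L. Altshuler, A. G. Aronov, and D. E. Khmelnitskii, J. Phys. C **15**, 7367 (1982); D. G. Polyakov and K. V. Samokhin, Phys. Rev. Lett. **80**, 1509 (1998).

[14] E. Katz, S. Sachdev, E. S. Sørensen, and W. Witczak-Krempa, Phys. Rev. B **90**, 245109 (2014); A. Lucas, S. Gazit, D. Podolsky, and W. Witczak-Krempa, Phys. Rev. Lett. **118**, 056601 (2017).

[15] J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).

[16] G. Hertel, D. J. Bishop, E. G. Spencer, J. M. Rowell, and R. C. Dynes, Phys. Rev. Lett. **50**, 743 (1983).

[17] S. Hikami, A. I. Larkin, and Y. Nagaoka, Prog. Theor. Phys. **63**, 707 (1980).
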